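\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}

\title{Exceptional monodromy from a one-relator Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

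\begin{document}

\begin{abstract}
We give a short proof of Patrikis's theorem that every exceptional group is the monodromy group of a geometric $\ell$-adic Galois representation. We exhibit a pro-$\ell$ Galois group over $\Q(\sqrt{1-4\ell})$ with three generators and one relation, define a representation on the generators, and make it ordinary at $\ell$ by successive approximation. The proof uses no Selmer groups, lifting theorems, modular forms or computer calculations. It is the same for all simple types and gives open image. For the exceptional groups it applies to every prime larger than the Coxeter number.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Gamma_F$ for the absolute Galois group of a field $F$. A continuous homomorphism from $\Gamma_\Q$ to the $\Qlb$-points of a linear algebraic group is \emph{geometric} if it is unramified outside finitely many primes and is de Rham at $\ell$ in one, hence every, faithful representation. Motivated by Serre's question on exceptional motivic Galois groups, Patrikis proved the following.

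\begin{mainthm}[{\cite[Theorems 1.2, 8.4, 10.6]{P1}}]\label{A}
Let $G$ be a split adjoint group of exceptional type. For every $\ell$ in a set of primes of density one, the following holds.
\begin{enumerate}
\item In types $\mathrm G_2,\mathrm F_4,\mathrm E_7,\mathrm E_8$, there is a geometric $\rho\colon\Gamma_\Q\to G(\Qlb)$ with Zariski-dense image.
\item In type $\mathrm E_6$, there are an imaginary quadratic field $K$, a $\Q$-group $H$ of type $\mathrm E_6$ with ${}^LH=G\rtimes\Gal(K/\Q)$, and a geometric $\rho\colon\Gamma_\Q\to{}^LH(\Qlb)$ with Zariski-dense image, such that $\rho(\Gamma_K)$ is Zariski-dense in $G$.
\end{enumerate}
\end{mainthm}

\subsection*{Previous work}
The proof in \cite{P1} extends Ramakrishna's lifting method to reductive groups and applies it to a weight three modular form composed with the principal $\mathrm{SL}_2$. It also needs level lowering, Dynkin's classification of reductive subgroups containing a regular unipotent element, and a computer calculation in each exceptional Lie algebra.

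In \cite{P2} Patrikis replaced the modular form by elliptic curves, keeping the lifting theorem. He obtained all $\ell>4h-1$, apart from three primes in type $\mathrm E_8$; here $h$ is the Coxeter number. Tang \cite{Tang} lifted representations with values in the normalizer of a torus. Fakhruddin, Khare and Patrikis \cite{FKP} proved a much more general lifting theorem, which gives geometric lifts with open image for large $\ell$. All of these arguments choose auxiliary primes inductively in order to kill Selmer groups.

For individual types, deeper methods give examples of geometric origin: see \cite{DR} for $\mathrm G_2$, \cite{Yun} for $\mathrm G_2,\mathrm E_7,\mathrm E_8$, \cite{GLY,Fae} for $\mathrm F_4$, and \cite{BCE,KLM} for $\mathrm E_6$. Like \cite{P1}, the present paper makes no claim about geometric origin.

\subsection*{The result}
Let $G$ be any split simple adjoint group over $\Z_\ell$, with rank $r$, Coxeter number $h$ and Weyl group $W$. Fix a split maximal torus $T$ and a Borel subgroup $B=TU$ with unipotent radical $U$ and simple roots $\alpha_1,\dots,\alpha_r$. We regard $G$ as the identity component of $\Aut(G)$.

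\begin{mainthm}\label{B}
Let $\ell>\max(3,h,2r)$ be prime, let $K=\Q(\sqrt{1-4\ell})$, and let $q$ be any of the infinitely many primes given by Lemma~\ref{q}. Let $\mu$ be a cocharacter of $T$ such that the integers $m_i=\langle\alpha_i,\mu\rangle$ are positive and
\begin{equation}\label{generic}
\text{the $2r$ integers $\pm(m_1+1),\dots,\pm(m_r+1)$ are distinct modulo $\ell$.}
\end{equation}
Then there is a continuous homomorphism $\rho\colon\Gamma_\Q\to\Aut(G)(\Z_\ell)$ such that:
\begin{enumerate}
\item[(a)] $\rho|_{\Gamma_K}$ is unramified outside $\ell q$;
\item[(b)] $\rho$ takes values in $G(\Z_\ell)$ if and only if $-1\in W$;
\item[(c)] $\rho$ is de Rham at $\ell$;
\item[(d)] $\rho(\Gamma_K)$ is an open subgroup of $G(\Z_\ell)$.
\end{enumerate}
Moreover $\rho(\Gamma_{\Q_\ell})\subset B(\Z_\ell)$, and inertia maps to $B/U=T$ by $\mu\circ\chi$, where $\chi\colon\Gamma_\Q\to1+\ell\Z_\ell$ is the pro-$\ell$ part of the cyclotomic character.
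\end{mainthm}

\begin{proof}[Theorem~\ref{B} implies Theorem~\ref{A} for all $\ell>h$]
For $\mathrm G_2,\mathrm F_4,\mathrm E_6,\mathrm E_7,\mathrm E_8$ we have $h=6,12,12,18,30$, so $h=\max(3,h,2r)$. Since $G$ is adjoint, we can choose $\mu$ with $m_i=(\ell-1)(i+1)$. Then $m_i+1\equiv-i\pmod\ell$, so \eqref{generic} holds. The resulting $\rho$ is geometric by (a) and (c), and $\rho(\Gamma_K)$ is Zariski-dense in $G$ by (d).

Outside type $\mathrm E_6$ we have $-1\in W$, and (b) finishes the proof. In type $\mathrm E_6$ we have $-1\notin W$, so $\rho$ induces an isomorphism from $\Gal(K/\Q)$ to $\Aut(G)/G=\Z/2$. A pinning then identifies $\Aut(G)$ with $G\rtimes\Gal(K/\Q)$. This is the L-group of the quasi-split simply connected outer form $H$ of $\mathrm E_6$ that splits over $K$.
\end{proof}

\subsection*{What is new}
The main contribution is the proof. We find a Galois group $P$ over $K$ with generators $\sigma,\tau,z$ whose only relation is the tame relation between $\sigma$ and $\tau$. The image of $z$ in a representation of $P$ is therefore a free parameter. The decomposition group at $\ell$ has two generators, which to first order are $\sigma\tau$ and $\sigma z$. We move the first into $B$ by conjugating, and the second by varying the image of $z$.

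The statement also improves on \cite{P1,P2}. It covers all $\ell>h$ for the exceptional groups, applies to every simple type, and uses a single explicit auxiliary prime, independent of $G$ and $\mu$.

Several ideas are borrowed. Deforming Galois representations through pro-$\ell$ presentations goes back to Boston \cite{Bos}. Greenberg \cite{Gre} used free pro-$\ell$ Galois groups to construct representations with open image; see also \cite{CR}. Maire \cite{Mai} and Lim and Maire \cite{LM} did this with an imaginary quadratic field and an involution. Those constructions do not impose the de Rham condition, which is the difficulty in Theorem~\ref{A}. The use of a Chevalley involution, a Steinberg prime and the ordinary condition follows \cite{P1}. The Vandermonde argument in \S\ref{end} is that of Kuranishi \cite{Kur}.

\subsection*{Inputs}
Subgroups of profinite groups are closed, and generation is topological. Besides class field theory, the Chebotarev density theorem and the basic structure of split groups, we use three standard results.

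\begin{enumerate}
\item[(E)] \emph{Tate's Euler characteristic formula} \cite[(8.7.4)]{NSW}, for the trivial module only. Let $K$ be imaginary quadratic, and let $\mathcal G$ be the Galois group of its maximal extension unramified outside a finite set of places that includes those above $\ell$ and $\infty$. Then $\dim H^2(\mathcal G,\F_\ell)=\dim H^1(\mathcal G,\F_\ell)-2$.

\item[(R)] \emph{Relations in pro-$\ell$ groups} \cite[\S III.9]{NSW}. Let $F$ be a finitely generated free pro-$\ell$ group and $R\subset F^\ell[F,F]$ a normal subgroup. Then $R/R^\ell[R,F]$ is dual to $H^2(F/R,\F_\ell)$, and elements of $R$ that span this quotient generate $R$ as a normal subgroup.

\item[(O)] \emph{Ordinary representations are semistable} \cite{PR}. Let $E/\Q_\ell$ be finite. Suppose that an $\ell$-adic representation of $\Gamma_E$ has a stable, decreasing, exhaustive and separated filtration, with inertia acting on the $j$-th graded piece by the $j$-th power of the cyclotomic character. Then it is semistable, hence de Rham.
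\end{enumerate}

\section{A Galois group with one relation}

In this section $\ell$ is any prime greater than $3$. The field $K=\Q(\sqrt{1-4\ell})$ contains conjugate integers $\pi,\bar\pi$ with
\[
\pi+\bar\pi=1,\qquad \pi\bar\pi=\ell .
\]
Thus $\ell$ splits into the primes $\lambda=(\pi)$ and $\bar\lambda=(\bar\pi)$. In $K_\lambda=\Q_\ell$, the element $\pi$ is a uniformizer, so $\bar\pi=1-\pi$ generates $1+\ell\Z_\ell$.

The unit group of $K$ has order prime to $\ell$, and so does the class group. Indeed, if $-d$ is the discriminant, then $d<4\ell$. A reduced form of discriminant $-d$ is determined by its first two coefficients $a,b$, which satisfy $-a<b\le a\le\sqrt{d/3}$ and $b\equiv d\pmod 2$. Hence the class number is at most
\[
\sum_{1\le a\le\sqrt{4\ell/3}}a\ \le\ \frac{2\ell}{3}+\sqrt{\frac{\ell}{3}}\ <\ \ell .
\]

\begin{lemma}\label{q}
There are infinitely many primes $q$ such that $q$ is inert in $K$, $\ell$ divides $q+1$ exactly once, and $\pi$ is not an $\ell$-th power in $\mathcal O_K/q=\F_{q^2}$.
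\end{lemma}

\begin{proof}
Choose $\beta\in\mathbb C$ with $\beta^\ell=\pi/\bar\pi$, so that $\bar\beta=\beta^{-1}$. The field $M=K(\zeta_{\ell^2},\beta)$ is Galois over $\Q$. Both $\zeta_{\ell^2}$ and $\beta$ have degree divisible by $\ell$ over $K$; for $\beta$, apply Eisenstein's criterion at $\lambda$. So neither lies in $K(\zeta_\ell)$. A group is not the union of two proper subgroups, so some $\gamma\in\Gal(M/K(\zeta_\ell))$ moves both. Write $\gamma\beta=\zeta\beta$, where $\zeta$ has order $\ell$.

Let $\varphi\in\Gal(M/\Q)$ be complex conjugation followed by $\gamma$. By Chebotarev's theorem, $\varphi$ is a Frobenius element at infinitely many unramified primes $q$. It is nontrivial on $K$, and it inverts $\zeta_\ell$ but not $\zeta_{\ell^2}$. This gives the first two conditions.

Finally $\varphi\beta=\zeta^{-1}\beta^{-1}$, so $\varphi^2\beta=\zeta^2\beta$. Therefore the reduction of $\beta$ does not lie in $\F_{q^2}$. As $\F_{q^2}$ contains the $\ell$-th roots of unity, $\pi/\bar\pi\equiv\pi^{1-q}$ is not an $\ell$-th power in $\F_{q^2}$, and so neither is $\pi$.
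\end{proof}

Fix such a $q$. Let $L$ be the maximal pro-$\ell$ extension of $K$ unramified outside $\ell q$, and put
\[
\Gamma=\Gal(L/\Q),\qquad P=\Gal(L/K),\qquad V=P/P^\ell[P,P].
\]
The character $\chi$ factors through $\Gamma$. We write $V$ additively and denote the class of $\gamma\in P$ by $[\gamma]$. Let $I\subset D\subset P$ be the inertia and decomposition groups at a prime of $L$ above $\lambda$. Since $\ell$ splits in $K$, the group $D$ is the image of $\Gamma_{\Q_\ell}$ in $\Gamma$.

\begin{prop}\label{group}
There are elements $\sigma,\tau,z\in P$, $x\in I$, $y\in D$ and an involution $c\in\Gamma\smallsetminus P$ with the following properties.
\begin{enumerate}
\item[(i)] The number $u=\chi(\sigma)$ generates $1+\ell\Z_\ell$, and $P$ has the pro-$\ell$ presentation
\[
P=\langle\,\sigma,\tau,z\mid\sigma\tau\sigma^{-1}=\tau^u\,\rangle .
\]
\item[(ii)] We have $c\sigma c=\sigma$, $c\tau c=\tau^{-1}$ and $czc=z^{-1}$.
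\item[(iii)] The elements $x,y$ generate $D$, the element $x$ generates the image of $I$ in $D^{\mathrm{ab}}$, and
\[
[x]=[\sigma]+[z],\qquad [y]=[\sigma]+[\tau].
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The space $V$.} Let $\art_v\colon K_v^\times\to V$ be the local Artin maps. Since the unit group and the class group have order prime to $\ell$, class field theory identifies $V$ with $\bigoplus_{v\mid\ell q}\mathcal O_v^\times/(\mathcal O_v^\times)^\ell$. The three summands have order $\ell$, and by our choices $V$ has the basis
\[
a=\art_\lambda(\bar\pi),\qquad \bar a=\art_{\bar\lambda}(\pi),\qquad b=\art_q(\pi).
\]
Conjugation by any element of $\Gamma\smallsetminus P$ exchanges $a$ and $\bar a$. As $\pi$ is a unit away from $\lambda$, the reciprocity law gives $\art_\lambda(\pi)+\bar a+b=0$.

\emph{The prime $\ell$.} Choose $x\in I$ and $y\in D$ lifting the Artin symbols in $D^{\mathrm{ab}}$ of $\bar\pi^2$ and $\bar\pi/\pi$. These two numbers generate $\Q_\ell^\times$ modulo $\ell$-th powers, so $x,y$ generate the pro-$\ell$ group $D$. Since $\bar\pi^2$ generates $1+\ell\Z_\ell$, the element $x$ generates the image of $I$ in $D^{\mathrm{ab}}$. We have
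\[
[x]=2a,\qquad [y]=a+\bar a+b.
\]

\emph{The prime $q$.} An inertia group at $q$ in $\Gamma$ lies in $P$, so it is tame and procyclic. Choose a generator $\tau$ of it with $[\tau]=b$, and a Frobenius element $\phi\in\Gamma\smallsetminus P$ with $\phi\tau\phi^{-1}=\tau^q$. The group generated by $\phi$ is the product of a pro-$\ell$ group and a group of order two, generated by $c=\lim\phi^{\ell^n}\notin P$. Since $q^{\ell^n}\to-1$ in $\Z_\ell$, we have $c\tau c=\tau^{-1}$.

It follows that the vectors of $V$ fixed by $c$ are the multiples of $a+\bar a$. The class $[\phi^2]$ is fixed by $c$. It is nonzero, because $\chi(\phi^2)=q^2$ generates $1+\ell\Z_\ell$. So for some integer $k$ prime to $\ell$, the element $\sigma=\phi^{2k}$ has class $a+\bar a$. It commutes with $c$, and $\sigma\tau\sigma^{-1}=\tau^u$, where $u=\chi(\sigma)=q^{2k}$ generates $1+\ell\Z_\ell$.

Put $z=(x\,cx^{-1}c)^{1/2}$, using $1/2\in\Z_\ell$. Then $czc=z^{-1}$ and $[z]=a-\bar a$. This proves (ii) and (iii), and shows that $[\sigma],[\tau],[z]$ is a basis of $V$.

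\emph{There are no further relations.} Write $P=F/R$ with $F$ free pro-$\ell$ on $\sigma,\tau,z$, so that $R\subset F^\ell[F,F]$. The group $P$ is the maximal pro-$\ell$ quotient of a group $\mathcal G$ as in (E). The kernel of $\mathcal G\to P$ has no quotient of order $\ell$, so inflation embeds $H^2(P,\F_\ell)$ in $H^2(\mathcal G,\F_\ell)$. By (E), the latter has dimension $3-2=1$.

By (R), it now suffices to show that $\sigma\tau\sigma^{-1}\tau^{-u}\notin R^\ell[R,F]$. Consider the homomorphism $F\to\Z/\ell^2$ with $\tau\mapsto1$ and $\sigma,z\mapsto0$. It maps $R$ into $\ell\Z/\ell^2\Z$, so it kills $R^\ell[R,F]$. It maps $\sigma\tau\sigma^{-1}\tau^{-u}$ to $1-u\ne0$.
\end{proof}

By (ii) we have $\chi(z)=1$. So (iii) gives
\begin{equation}\label{chix}
\chi(x)\equiv u\pmod{\ell^2}.
\end{equation}

\section{A family of representations}

From now on the hypotheses of Theorem~\ref{B} are in force. Let $\fg,\fb,\ft,\fu$ be the Lie algebras of $G,B,T,U$ over $\Z_\ell$, and let $\bar\fg,\bar\fb,\bar\fu$ denote reductions modulo $\ell$. We view cocharacters of $T$ as elements of $\ft$, and write $B,U$ also for the groups of $\Z_\ell$-points.

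Let $\delta\in\ft$ be half the sum of the positive coroots, so that $\alpha(\delta)$ is the height of the root $\alpha$. Write $2\delta=\sum k_i\alpha_i^\vee$. We use two standard consequences of $\ell>\max(3,h)$.

First, the root spaces $\fg_{\pm\alpha_i}$ generate $\fg$. Indeed, the nonzero Chevalley structure constants have absolute value at most $3$, and the determinant of the Cartan matrix is at most $h$.

Second, the $k_i$ are units in $\Z_\ell$, because their prime factors are at most $h$ \cite[Planches I--IX]{Bou}. In the classical types, each $k_i$ divides a product of two positive integers that are at most $h$. In the exceptional types the values are
\[
\begin{array}{lll}
\mathrm G_2\colon\ 6,10; \qquad & \mathrm F_4,\mathrm E_6\colon\ 16,22,30,42; \qquad & \mathrm E_7\colon\ 27,34,49,52,66,75,96;\\[2pt]
\multicolumn{3}{l}{\mathrm E_8\colon\ 58,92,114,136,168,182,220,270.}
\end{array}
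\]

We may therefore choose bases $e_i$ of $\fg_{\alpha_i}$ and $f_i$ of $\fg_{-\alpha_i}$ with $[e_i,f_i]=k_i\alpha_i^\vee$. The sums $e=\sum e_i$ and $f=\sum f_i$ satisfy the relations of the principal $\mathfrak{sl}_2$:
\[
[\delta,e]=e,\qquad[\delta,f]=-f,\qquad[e,f]=2\delta .
\]
By the isomorphism theorem for pinned groups \cite[\S\S6.1, 7.1]{Con}, there is an involution $\theta\in\Aut(G)(\Z_\ell)$ that inverts $T$ and exchanges $e_i$ and $f_i$ for all $i$. It lies in $G(\Z_\ell)$ if and only if $-1\in W$. Let $\fp\subset\fg$ be its $(-1)$-eigenspace. Then
\begin{equation}\label{iwasawa}
\fg=\fp+\fu ,
\end{equation}
because $\ft\subset\fp$, and a negative root vector $A$ equals $(A-\theta A)+\theta A$. Put
\[
S=\tfrac12(e+f),\qquad N=\tfrac12(e-f)-\delta .
\]
Then $\theta S=S$, $\theta N=-N$ and $[S,N]=N$.

Let $G_n$ be the kernel of $G(\Z_\ell)\to G(\Z/\ell^n)$, and put $\eps=\log u$, a uniformizer of $\Z_\ell$. For $n\ge1$, the map $A\mapsto\exp(\eps^nA)$ induces an isomorphism $\bar\fg\to G_n/G_{n+1}$. Its inverse gives a homomorphism $\gr_n\colon G_n\to\bar\fg$; in matrices, $w\equiv1+\eps^n\gr_n(w)\pmod{\ell^{n+1}}$. For $v\in G_m$ and $w\in G_n$, matrix multiplication shows that $vwv^{-1}w^{-1}\in G_{m+n}$, that $w^\ell\in G_{n+1}$, and that
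\begin{equation}\label{gr}
\gr_{m+n}(vwv^{-1}w^{-1})=[\gr_mv,\gr_nw],\qquad \gr_{n+1}(w^\ell)=\gr_n w .
\end{equation}

For each $Z\in\fp$, define a homomorphism $\rho_Z\colon\Gamma=P\rtimes\langle c\rangle\to\Aut(G)(\Z_\ell)$ by
\[
\boxed{\ \sigma\mapsto\exp(\eps S),\qquad\tau\mapsto\exp(\eps N),\qquad z\mapsto\exp(\eps Z),\qquad c\mapsto\theta.\ }
\]
This is well defined by Proposition~\ref{group}. The three exponentials lie in the pro-$\ell$ group $G_1$. The relation in (i) holds because $\exp(\eps\ad S)N=\exp(\eps)N=uN$. The relations in (ii) hold because $\theta$ fixes $S$ and negates $N$ and $Z$.

\section{Making the representation ordinary}

Put $t=\mu(\chi(x))\in T(\Z_\ell)\cap G_1$. By \eqref{chix}, $\gr_1t=\mu$.

\begin{prop}\label{ord}
There are $g\in G_1$ and $Z\in\fp$, with $Z\equiv\frac12(e-f)+\mu\pmod\ell$, such that
\[
g\rho_Z(x)g^{-1}\in tU\qquad\text{and}\qquad g\rho_Z(y)g^{-1}\in B .
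\]
\end{prop}

\begin{proof}
For $g\in G_1$ and $Z\in\fp$ in the stated congruence class, write $X=g\rho_Z(x)g^{-1}$ and $Y=g\rho_Z(y)g^{-1}$. The homomorphism $\gr_1\circ\rho_Z\colon P\to\bar\fg$ factors through $V$. So Proposition~\ref{group}(iii) gives
\[
\gr_1X=S+Z=e+\mu,\qquad \gr_1Y=S+N=e-\delta\qquad\text{in }\bar\fg.
\]
Hence, for $n=2$, every such pair $(g,Z)$ satisfies
\begin{equation}\tag{$*_n$}
X\in tUG_n,\qquad Y\in BG_n .
\end{equation}
Suppose that $(g,Z)$ satisfies $(*_n)$ for some $n\ge2$. We make two corrections, which achieve $(*_{n+1})$ without changing $g$ or $Z$ modulo $\ell^{n-1}$. The resulting sequence of pairs converges, and its limit has the required properties because $tU$ and $B$ are closed.

\emph{Step 1: correct $Y$ by changing $g$.} Write $Y=Y_0w$ with $Y_0\in B$ and $w\in G_n$. Replace $g$ by $\exp(\eps^{n-1}A)g$, where $A\in\fg$. By \eqref{gr}, this leaves $X$ unchanged modulo $G_n$, and it replaces $Y$ by $Y_0w'$, where $w'\in G_n$ and
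\[
\gr_nw'=\gr_nw+[A,e-\delta].
\]
On $\bar\fg/\bar\fb$, the operator $\ad(e-\delta)$ is triangular in a basis of negative root vectors ordered by height. Its diagonal entries are the heights of the positive roots. These lie between $1$ and $h-1<\ell$, so the operator is invertible. We can therefore choose $A$ with $\gr_nw'\in\bar\fb$. Now $Y\in BG_{n+1}$, and still $X\in tUG_n$.

\emph{Step 2: correct $X$ by changing $Z$.} Write $X=X_0v$ with $X_0\in tU$ and $v\in G_n$. By \eqref{iwasawa}, there is $C\in\fp$ with $\gr_nv+C\in\bar\fu$. Put $Z'=Z+\eps^{n-1}C$.

Let $\psi\colon P\to V\to G_n/G_{n+1}$ be the homomorphism that kills $\sigma$ and $\tau$ and sends $z$ to $\exp(\eps^nC)$. Since $G_n/G_{n+1}$ is central in $G_1/G_{n+1}$, the product $\rho_Z\cdot\psi$ is a homomorphism $P\to G_1/G_{n+1}$. It agrees with $\rho_{Z'}$ on the three generators, hence on all of $P$. By Proposition~\ref{group}(iii),
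\[
\psi(y)=1,\qquad\psi(x)=\exp(\eps^nC).
\]
So, modulo $G_{n+1}$, replacing $Z$ by $Z'$ leaves $Y$ unchanged and turns $X$ into $X_0v\exp(\eps^nC)$. The latter lies in $tUG_{n+1}$ by the choice of $C$. This gives $(*_{n+1})$.
\end{proof}

\section{Proof of Theorem~\ref{B}}\label{end}

Take $g$ and $Z$ from Proposition~\ref{ord}, and let $\rho=g\rho_Zg^{-1}$, viewed as a representation of $\Gamma_\Q$. Property (a) holds because $\rho$ factors through $\Gal(L/\Q)$. Property (b) holds because $\rho(P)\subset G_1$ and $\rho(c)=g\theta g^{-1}$.

\subsection*{The representation is de Rham}
Since $x$ and $y$ generate $D$, we have $\rho(D)\subset B$. The induced homomorphism $D\to B/U=T(\Z_\ell)$ agrees with $\mu\circ\chi$ at $x$. By Proposition~\ref{group}(iii), the two agree on all of $I$. This proves the last assertion of the theorem.

In the faithful representation $\fg\otimes\Q_\ell$ of $\Aut(G)$, let $\Fil^j$ be the sum of the weight spaces of $\mu$ of weight at least $j$. Since all $m_i$ are positive, $B$ preserves this filtration and $U$ acts trivially on its graded pieces. Thus $I$ acts on $\Fil^j/\Fil^{j+1}$ by $\chi^j$. Over $\Q_\ell(\zeta_\ell)$, the character $\chi$ is the cyclotomic character. By (O), the representation is de Rham over that field, and hence over $\Q_\ell$. This proves (c).

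\subsection*{The image is open}
Put $\mathfrak h_n=\gr_n(\rho(P)\cap G_n)$, a subspace of $\bar\fg$. By \eqref{gr}, we have $\mathfrak h_n\subset\mathfrak h_{n+1}$ and $[\mathfrak h_m,\mathfrak h_n]\subset\mathfrak h_{m+n}$. So $\mathfrak h=\bigcup_n\mathfrak h_n$ is a Lie subalgebra of $\bar\fg$. It contains the reductions of $S$, $N$ and $Z$, and therefore contains
\[
2S=\sum_i(e_i+f_i)\qquad\text{and}\qquad Z-N=\mu+\delta .
\]
The vectors $e_i$ and $f_i$ are eigenvectors of $\ad(\mu+\delta)$, with eigenvalues $m_i+1$ and $-(m_i+1)$. By \eqref{generic}, these $2r$ eigenvalues are distinct in $\F_\ell$. Hence each $e_i$ and each $f_i$ is obtained from $2S$ by applying a polynomial in $\ad(\mu+\delta)$, and so lies in $\mathfrak h$.

These vectors generate $\bar\fg$. Thus $\mathfrak h=\bar\fg$, and there is $n_0$ such that $\mathfrak h_n=\bar\fg$ for all $n\ge n_0$. Since $\rho(P)$ is closed, it contains $G_{n_0}$. This proves (d), and completes the proof of Theorems~\ref{B} and~\ref{A}. \qed

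\begin{example}
Take $\ell=31$, so that $K=\Q(\sqrt{-123})$. The prime $q=743=24\cdot31-1$ is inert in $K$. In $\F_{q^2}$, put $\eta=\bar\pi/\pi=\pi^{q-1}$ and $s_k=\eta^k+\eta^{-k}$. Then
\[
s_1=\ell^{-1}-2=22,\quad s_3=s_1^3-3s_1=180,\quad s_6=s_3^2-2=449,\quad s_{12}=s_6^2-2=246 .
\]
As $s_{12}\ne\pm2$, we have $\pi^{(q^2-1)/\ell}=\eta^{24}\ne1$, so $q$ satisfies Lemma~\ref{q}. Thus all five exceptional types occur in Theorem~\ref{A} with $\ell=31$, with coefficients in $\Z_{31}$ and open image, and with no finite ramified primes other than $3$, $31$, $41$ and $743$.
\end{example}

\end{document}
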